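# The sofic ultimate traces of cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervelle, Formenti and Guillon gave sufficient conditions for a sofic subshift to be the ultimate trace of a cellular automaton, and proved a Rice theorem for ultimate traces over the binary alphabet. We replace their conditions by a decidable, necessary and sufficient one, and show that a delay of one time step always suffices. We also determine which transitive sofic subshifts are exact traces. Finally, we prove that the Rice theorem holds over every alphabet, and that it still holds when the trace is promised to be ultimately a sofic subshift of a prescribed infinite transitive sofic subshift.

## 1. Introduction

### Definitions

Let $A$ be a finite alphabet. A *subshift* is a nonempty closed set $\Sigma\subseteq A^{\mathbb N}$ with $\sigma\Sigma\subseteq\Sigma$, where $\sigma$ is the shift. It is *sofic* if it is the set of labels of the infinite paths of a finite edge-labelled graph. It is *transitive sofic* if this graph can be chosen strongly connected. SFT means subshift of finite type.

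All cellular automata (CA) are one-dimensional and act on full shifts. The *trace* of a CA $F$ on $A^{\mathbb Z}$ is
$$\tau_F=\{(F^t(x)_0)_{t\in\mathbb N}:x\in A^{\mathbb Z}\},$$
and its *limit trace* is $\bigcap_j\sigma^j\tau_F$. Write $\Sigma\sim\Sigma'$ if $\sigma^J\Sigma=\sigma^J\Sigma'$ for some $J$. A subshift $\Sigma\subseteq A^{\mathbb N}$ is *traceable* if $\Sigma=\tau_F$ for some CA $F$ on $A^{\mathbb Z}$, and *ultimately traceable* if $\Sigma\sim\tau_F$ for some such $F$. A property of subshifts is *stable* if it is invariant under $\sim$.

For $\xi:A\to A$, put $\mathcal O_\xi=\{(\xi^t(a))_{t\in\mathbb N}:a\in A\}$. A *deterministic cycle* is a periodic point $c^\omega$, where the letters of the word $c$ are pairwise distinct. A subshift contains a deterministic cycle exactly when it contains some $\mathcal O_\xi$ over a subalphabet.

The *core* of $\Sigma$ is the two-sided subshift
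$$X(\Sigma)=\{y\in A^{\mathbb Z}:y_ny_{n+1}\cdots\in\Sigma\text{ for all }n\in\mathbb Z\}.$$
A *bridge* is a sequence $y\in A^{\mathbb Z}$ for which there are periodic sequences $\alpha\ne\beta$ with $y_t=\alpha_t$ for $t\ll0$ and $y_t=\beta_t$ for $t\gg0$. We allow $\beta$ to be a shift of $\alpha$.

### Previous results

To my knowledge, the best results on these questions are due to Cervelle, Formenti and Guillon.

* An SFT or uncountable sofic subshift that contains a deterministic cycle is ultimately traceable [2, §4]. They note that this is not a characterization, and the countable sofic case is left unclassified.
* An SFT or uncountable sofic subshift is traceable if it contains some $\mathcal O_\xi$ and a periodic point with a letter outside $\xi(A)$ [1]. This criterion cannot apply when $\xi$ is a permutation.
* Every stable property that holds for some but not all traces of CA on $\{0,1\}^{\mathbb Z}$ is undecidable [2, §5].

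Later, Pavlov and Schraudner [4] classified the sofic shifts that are the set of columns of a $\mathbb Z^2$-SFT, and Guillon [6] realized many effective subshifts in this way. Those realization theorems produce SFTs rather than CA. The obstruction found in [4] does apply to CA, and we use it.

### New results

**Theorem 1.** For a sofic subshift $\Sigma\subseteq A^{\mathbb N}$, the following are equivalent.

* (a) There is a CA $F$ on $A^{\mathbb Z}$ with $\sigma\tau_F=\sigma\Sigma$.
* (b) $\Sigma$ is ultimately traceable.
* (c) $\bigcap_j\sigma^j\Sigma$ is the limit trace of a CA.
* (d) $\Sigma$ contains a deterministic cycle, and $X(\Sigma)$ is finite or contains a bridge.

Condition (d) is decidable from a graph presenting $\Sigma$. When it holds, $F$ can be computed.

For example, the smallest subshift containing $0^*2(00)^*20^\omega$ is not ultimately traceable. It becomes so when $0^*1^\omega$ is added, although it is still countable and has no point of least period 2 with which to measure parity.

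**Theorem 2.** A transitive sofic subshift $\Sigma\subseteq A^{\mathbb N}$ is traceable if and only if $\mathcal O_\xi\subseteq\Sigma$ for some $\xi:A\to A$.

**Theorem 3.** Let $\Sigma\subseteq A^{\mathbb N}$ be an infinite transitive sofic subshift. Let $\mathcal C$ be the class of CA $G$ on $A^{\mathbb Z}$ such that $\tau_G\sim\Sigma'$ for some sofic $\Sigma'\subseteq\Sigma$. If $\Sigma=A^{\mathbb N}$, one may instead let $\mathcal C$ be the class of all CA on $A^{\mathbb Z}$.

Fix $G\in\mathcal C$ with $\tau_G\not\sim\Sigma$. No algorithm decides, given $F$, whether $\tau_F\sim\tau_G$ or $\tau_F\sim\Sigma$, even under the promise that one of the two holds. Consequently, every stable property of traces that is not constant on $\mathcal C$ is undecidable, even under the promise $F\in\mathcal C$.

The Rice theorem of [2] is the case where $\Sigma=\{0,1\}^{\mathbb N}$ and $\mathcal C$ is the class of all CA. Section 7 shows that transitivity cannot be dropped from Theorems 2 and 3.

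### Results used without proof

We use standard facts on sofic shifts [10] and the following results.

**(PS)** [4, Theorem 6.4], reproved in [5]. Let $Y\subseteq A^{\mathbb Z}$ be the set of columns of a $\mathbb Z^2$-SFT. Suppose there are $p$ and $M$ such that every point of $Y$ differs in at most $M$ places from a point of $Y$ of period $p$. Then $Y$ is finite.

**(K)** [7]. Call a CA $N$ on $Q^{\mathbb Z}$ *spreading* if $N(x)_i=f(x_i,x_{i+1})$, where $f(\bot,\cdot)=f(\cdot,\bot)=\bot$ for a distinguished state $\bot$. It is undecidable whether a spreading CA is *nilpotent*, that is, whether $N^T(Q^{\mathbb Z})=\{\bot^{\mathbb Z}\}$ for some $T$. By compactness, a non-nilpotent spreading CA has an orbit in which $\bot$ never occurs.

**(HM)** [8, 9]. A surjective CA is bounded-to-one. A non-surjective CA identifies two distinct configurations that differ in only finitely many cells.

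## 2. Sofic structure and the necessary condition

Let $\Sigma$ be sofic and put $X=X(\Sigma)$. Fix a presentation $\Gamma$ with vertex set $V$ in which every vertex has an outgoing edge, and edges leaving the same vertex have distinct labels. If $\Sigma$ is transitive, we take $\Gamma$ strongly connected as well [10, §3.3].

The core $X$ is the set of labels of bi-infinite paths. A path of length $|V|$ repeats a vertex, so
$$\sigma^{|V|}\Sigma=\{y_0y_1\cdots:y\in X\}.\tag{1}$$

There are two cases.

**Branching case.** Some vertex has two outgoing edges inside its strongly connected component. Then it carries two closed paths whose labels $u,v$ have the same length and satisfy $u_0\ne v_0$. The subshift is uncountable, and $X$ contains the bridge $\cdots uuvv\cdots$.

**Countable case.** Every component that has an edge is a single cycle. Let $p\ge2$ be a common multiple of the cycle lengths. A *chain* is a set
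$$\{w_1^{n_1}\cdots w_{m-1}^{n_{m-1}}w_m^\omega\},\qquad w_j\in A^p,\tag{2}$$
in which each index $j<m$ is either *rigid* ($n_j=1$) or *flexible* ($n_j\ge1$ is arbitrary).

**Lemma 4.** In the countable case, $\Sigma$ is a finite union of chains. If $X$ has no bridge, every point of $X$ differs in at most $p|V|$ places from a point of $X$ of period $p$.

*Proof.* Cut a path into segments of length $p$. Fewer than $|V|$ segments change component. Every other segment is the unique closed path of length $p$ at its initial vertex; call it a loop. Consecutive loops are equal, and a loop can be repeated any number of times. So the label of an infinite path lies in a chain contained in $\Sigma$, with $m\le2|V|$.

A bi-infinite path begins with infinitely many copies of one loop, with label $w$. If a later loop had a different label, repeating that loop forever would give a bridge. So if there is no bridge, all loops of the path have label $w$. ∎

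**Proof of (a) ⇒ (b) ⇒ (c) ⇒ (d) in Theorem 1.** The first two implications are immediate. Assume (c) for a CA $F$. The uniform configurations form a finite $F$-invariant set. A periodic orbit in this set gives a deterministic cycle in the limit trace, hence in $\Sigma$.

The core of a subshift depends only on the intersection of its shifts, so $X=X(\tau_F)$. By compactness, $X(\tau_F)$ is the set of columns of the bi-infinite orbits of $F$. These orbits form a $\mathbb Z^2$-SFT. If $X$ has no bridge, then we are in the countable case, and Lemma 4 and (PS) show that $X$ is finite. ∎

**Decidability of (d).** There are finitely many deterministic cycles, and membership of each in $\Sigma$ is decidable. In the branching case there is a bridge. In the countable case:

* $X$ is finite exactly when all its points have period $p$. This can be read from its words of length $p+1$.
* $X$ has a bridge exactly when two loops with different labels have their base vertices joined by a path of length divisible by $p$.

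Both are finite checks.

## 3. From polytraces to traces

Following [1, 2], the *polytrace* of a CA $G$ on $B^{\mathbb Z}$, where $B\subseteq A^k$, is the union $\Pi(G)\subseteq A^{\mathbb N}$ of the $k$ coordinate projections of $\tau_G$. Note that $\Pi(G\times G')=\Pi(G)\cup\Pi(G')$. We allow $G$ to have a two-sided neighbourhood, which Section 4 will need. A state $b$ is *persistent* if $x_i=b$ implies $G(x)_i=b$.

**Proposition 5.** Let $G$ be a CA on $B^{\mathbb Z}$ with $B\subseteq A^k$, and let $\xi:A\to A$. In each of the following cases one can compute a CA $F$ on $A^{\mathbb Z}$ such that
$$\Pi(G)\subseteq\tau_F\subseteq\Pi(G)\cup\mathcal O_\xi\cup E.$$

* (i) $E$ is the shift orbit of $w^\omega$, where the word $w$ has a letter outside $\xi(A)$.
* (ii) $E=\emptyset$, the map $\xi$ is constantly $0$, and $0^k$ is a persistent state of $G$.
* (iii) $E=\emptyset$, $B=A^k$, and there are letters $a,a'$ with $\xi^t(a)\ne\xi^t(a')$ for all $t$.
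* (iv) $\xi$ is a permutation, and $E=\{a\,b\,\xi(b)\,\xi^2(b)\cdots\}$ for some letters $a,b$ with $b\ne\xi(a)$.

Parts (i)–(iii) adapt the border constructions of [1, 2]. Part (iv) is the new ingredient for Theorem 2.

*Proof.* **Belts.** We use the conveyor-belt trick known from automorphism groups of subshifts [11]. Let $M\subseteq\mathbb Z$ and $h\ge1$. Give each $i\in M$ two tokens $(i,+)$ and $(i,-)$ with values in $B$. Define a permutation $S$ of the tokens by
$$S(i,\pm)=\begin{cases}(i\pm h,\pm)&\text{if }i\pm h\in M,\\(i,\mp)&\text{otherwise.}\end{cases}$$
A *belt step* with spacing $h$ gives the token $e$ the value $G(y)_0$, where $y_n$ is the value of $S^ne$. This is a local rule. As long as $M$ is fixed, each such sequence $y$ evolves by $G$, so the values of every token form a point of $\tau_G$. For $M=h\mathbb Z$, every point of $\tau_G$ occurs.

**Markers for (i) and (ii).** Put $Z=\xi(A)$, and write $\tilde v$ for the mirror image of a word $v$. In case (i), a *block* is a word $vbb'\tilde v$, where $v$ is a rotation of $w$ and $b,b'\in B$. In case (ii), a *block* is a word $b\tilde b$ with $b\in B\setminus\{0^k\}$.

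Let $s$ be the length of the blocks. Every block has a letter outside $Z$, and its first and last such letters are symmetric about its centre.

A *candidate* is a position where a block starts and has $s$ letters of $Z$ on each side. If the blocks of two candidates overlap, they contain exactly the same cells with letters outside $Z$. They then have the same centre, so the candidates coincide. A *site* is a candidate with no other candidate at distance less than $2s$. We have:

> (∗) Suppose a configuration consists of blocks starting at a set $M$ of positions, with mutual distances at least $2s$, and of letters of $Z$ elsewhere. Then its set of sites is $M$.

Indeed, the elements of $M$ are candidates. The block of any candidate has a letter outside $Z$, so it overlaps one of the given blocks and coincides with it.

*Case (i).* At each site, $F$ rotates $v$ by one letter and updates $\tilde v$ accordingly. It updates the tokens $b,b'$ by a belt step with spacing $2s$. It applies $\xi$ to all other cells. By (∗), the sites never change. Thus every column lies in $E$, $\Pi(G)$ or $\mathcal O_\xi$. Taking $M=2s\mathbb Z$ in (∗) gives all of $\Pi(G)$.

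*Case (ii).* Put $y_i=b$ if $i$ is a site with block $b\tilde b$, and $y_i=0^k$ if $i$ is not a site. At each site $i$, the CA $F$ writes $b'\tilde{b'}$, where $b'=G((y_{i+2sn})_{n\in\mathbb Z})_0$. It writes $0$ elsewhere. By (∗), the new sites are the old sites with $b'\ne0^k$. By persistence, the restriction of $y$ to each residue class modulo $2s$ evolves by $G$. So a cell that starts in the block of a site has its column in $\Pi(G)$, and all other columns lie in $\mathcal O_\xi$. By (∗), every configuration of $G$ can be encoded.

**Markers for (iii) and (iv).** Over any alphabet with distinct letters $0$ and $1$, put
$$W_m=\{1^{m+1}\,0\,y\,0:|y|=m\}.$$
Call $y$ the *free part*. We have:

> (∗∗) Occurrences of words of $W_m$ at distinct positions of a sequence are disjoint.

Indeed, suppose they start at $0$ and at $j\in[1,2m+2]$. The initial run of ones of the second occurrence covers position $m+1$ or position $2m+2$. The first occurrence has $0$ at both.

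Write $a\approx a'$ if $\xi^t(a)=\xi^t(a')$ for some $t$. This is an equivalence relation with at least two classes, and $a\approx a'$ if and only if $\xi(a)\approx\xi(a')$. For $x\in A^{\mathbb Z}$, let $d(x)_j$ be $0$ if $x_j\approx x_{j+1}$, and $1$ otherwise. A *site* is now an occurrence of a word of $W_m$ in $d(x)$. Its *data cells* are the $m-1$ cells $j$ such that both $j-1$ and $j$ lie in its free part.

Suppose $F$ applies $\xi$ to every cell that is not a data cell. Then $d(F(x))$ and $d(x)$ differ only in free parts, so all sites persist. A new site would be disjoint from the old ones by (∗∗), and hence would already be a site of $x$. So the sites never change.

With $h=2m+3$, there are configurations with set of sites $h\mathbb Z$ and arbitrary data. To obtain one, fill the cells between consecutive data areas with two inequivalent letters, following the prescribed values of $d$.

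*Case (iii).* Take $m-1=2k$. Read the data of a site as two tokens, and perform belt steps with spacing $h$.

*Case (iv).* Let $r$ be the least period of $a$ under $\xi$. Let $\Phi$ be the set of rotations of $a\,\xi(a)\cdots\xi^{r-1}(a)$. Applying $\xi$ letterwise preserves both $\Phi$ and $A^r\setminus\Phi$.

Take $m-1=r+2k$, and read the data of a site as $(\varphi,y,y')\in A^r\times A^k\times A^k$. Call the site *live* if $\varphi\in\Phi$ and $y,y'\in B$. The data evolve as follows.

* At a live site, apply $\xi$ to $\varphi$. Update $y,y'$ by a belt step with spacing $h$ on the set of live sites.
* If $\varphi\notin\Phi$, apply $\xi$ to all the data.
* If $\varphi\in\Phi$ but the site is not live, send the unique letter $a$ of $\varphi$ to $b$. Apply $\xi$ to all other data cells.

In the last case the new $\varphi$ does not contain $\xi(a)$. It is therefore outside $\Phi$ and stays outside forever. So the set of live sites never changes, and the exceptional transition $a\to b$ occurs only at the first step. Every column lies in $\Pi(G)\cup\mathcal O_\xi\cup E$. Configurations with live sites at $h\mathbb Z$ give all of $\Pi(G)$. ∎

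**Corollary 6.** Suppose $\Pi(G)$ contains a deterministic cycle $c^\omega$ and at least two periodic points. From $G$ and these points one can compute a CA $F$ on $A^{\mathbb Z}$ with $\sigma\tau_F=\sigma\Pi(G)$.

*Proof.* Let $\xi$ send each letter of $c$ to the cyclically next one, and every other letter to $c_0$. Then $\sigma\mathcal O_\xi$ is the orbit of $c^\omega$, which lies in $\sigma\Pi(G)$.

If $|c|=1$, apply Proposition 5(i) with a second periodic point. If $|c|\ge2$, choose a retraction $\psi:A^k\to B$ and apply Proposition 5(iii) to $G\circ\psi$, with $\psi$ acting cellwise. Since $(G\psi)^t=G^t\psi$ for $t\ge1$, we have $\sigma\Pi(G\psi)=\sigma\Pi(G)$. ∎

## 4. Constructing polytraces

To realize $\Sigma$ as a polytrace, all working memory must be kept in columns that themselves belong to $\Sigma$. We show that one bridge provides any amount of write-once memory, and that write-once memory suffices in the countable case. Transitions between periodic points also carry information in the SFT constructions of [4].

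### Registers

A *register* over $\Sigma$ is a finite directed graph $R$ with vertices in some $A^k$, such that along every infinite path each of the $k$ coordinates spells a point of $\Sigma$.

We say that $\Sigma$ *stores* a finite directed graph $K$ (loops allowed) if there are a register $R$ and a surjection $\rho:V(R)\to V(K)$ with the following lifting property:

> For every vertex $b$ of $R$ and every edge $\rho(b)\to\kappa$ of $K$, there is an edge $b\to b'$ with $\rho(b')=\kappa$.

In a product of graphs, all components move simultaneously. Products and subgraphs of registers are registers. Hence the class of graphs stored by $\Sigma$ is closed under products and subgraphs.

**Lemma 7.** Suppose $\Sigma$ stores $K$. Let $G$ be a CA on $V(K)^{\mathbb Z}$ such that $x_i\to G(x)_i$ is always an edge of $K$. Let $\lambda:V(K)\to A$ satisfy $\lambda(\tau_G)\subseteq\Sigma$. Then there is a CA $G'$ with $\lambda(\tau_G)\subseteq\Pi(G')\subseteq\Sigma$.

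*Proof.* Fix a choice $b'=\ell(b,\kappa)$ in the lifting property, and put $\hat G(x)_i=\ell(x_i,G(\rho x)_i)$. Then $\rho\hat G=G\rho$, and every cell follows a path of $R$. To obtain $G'$, append to each state $b$ the extra coordinate $\lambda(\rho(b))$. ∎

We construct registers as follows. Take a finite graph with labels in $A^d$ such that distinct bi-infinite paths have distinct labels, and all $d$ tracks of these labels lie in $X$. The set $\Omega$ of these labels is conjugate to an edge shift, so it is an SFT.

The *Rauzy graph* of order $L$ of $\Omega$ has the words of length $L$ of $\Omega$ as vertices, and those of length $L+1$ as edges. For all large $L$, each of its infinite paths spells the right half of a point of $\Omega$. Viewing vertices as vectors in $A^{dL}$, we obtain a register. A suitable $L$ can be found by search, because equality of sofic shifts is decidable.

**Lemma 8.**

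* (a) If $\Sigma$ has a point of least period $q$, it stores the directed cycle of length $q$.
* (b) If $X$ has a bridge, $\Sigma$ stores every finite poset, viewed as a graph with edges $\kappa\to\kappa'$ for $\kappa\le\kappa'$.
* (c) In the branching case, $\Sigma$ stores every finite graph.

*Proof.* (a) The $q$ rotations of the period word form a register that is a cycle of length $q$.

(b) Every finite poset embeds in a power of $\{0<1\}$, so it suffices to store this poset. Let $y\in X$ be a bridge from $\alpha$ to $\beta$. Both $\alpha$ and $\beta$ lie in $X$.

Consider the two-track sequence $\eta=(y,\alpha)$. Its orbit closure $\Omega$ consists of the orbit of the non-periodic point $\eta$ and the two distinct periodic orbits of $(\alpha,\alpha)$ and $(\beta,\alpha)$. It is therefore presented injectively by two cycles joined by a path.

The set $D=\{t:y_t\ne\alpha_t\}$ is infinite, is bounded below, and has bounded gaps. Let $r$ be the least period of $\alpha$. Take a Rauzy graph $R$ of $\Omega$ that is a register, of order larger than $r$ and than the gaps of $D$.

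Call a vertex *cold* if its two tracks agree, and *hot* otherwise. Every vertex is a window of $\eta$, and a window of $\eta$ is cold exactly when it ends before $\min D$. Consequently:

* the cold vertices form a cycle of length $r$;
* one cold vertex has an edge to a hot vertex;
* every hot vertex has an edge to a hot vertex.

In the product $R^r$, keep two kinds of tuples. Tuples that list all $r$ cold vertices get $\rho=0$. Tuples with a hot entry get $\rho=1$.

From a tuple with $\rho=0$, we may advance all entries along the cold cycle, which keeps $\rho=0$. Alternatively, we may let one entry become hot, which gives $\rho=1$. From a tuple with $\rho=1$, we can always keep a hot entry. This is the lifting property.

(c) It suffices to store the complete graph with loops on $\{0,1\}$. Take $u,v$ as in Section 2, of length $n$. Let $H$ be the two-track graph consisting of a path from a vertex $o$ to a vertex $o'$ labelled $(u,v)$, and two paths back to $o$ labelled $(u,u)$ and $(v,v)$.

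In the label of a bi-infinite path, the pieces $(u,v)$ start exactly at those disagreements of the two tracks that are preceded by $n$ agreements. So the label determines the path, and $H$ presents an infinite irreducible SFT. Its Rauzy graph $R_0$, of any large order, is a strongly connected register that is not a single cycle.

Choose a vertex $z$ of $R_0$ with distinct successors $z_0,z_1$. Choose $l$ such that both successors have a path of length exactly $l-1$ to $z$; a common multiple of the lengths of closed paths through the two edges will do. In $R_0^l$, keep the tuples whose entries, in some order, have paths to $z$ of lengths exactly $0,1,\dots,l-1$. The vertices along a closed path of length $l$ at $z$ give such a tuple.

Let $\rho$ be the parity of the number of entries equal to $z_1$. Given a tuple, advance the entries with paths of positive length along these paths. Move the remaining entry, which is $z$, to $z_0$ or to $z_1$. Both choices give a tuple of the same kind, and they give opposite parities. ∎

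### Realization

**Proposition 9.** If $\Sigma$ is sofic and $X$ is finite or contains a bridge, one can compute a CA $G$ with $\Pi(G)=\Sigma$.

*Proof.* **Finite core.** By (1), $\Sigma$ is finite. Choose $k$ so that its points have distinct prefixes of length $k$. Let $B$ be the set of these prefixes. Use the radius-zero rule that sends the prefix of $z$ to the prefix of $\sigma z$.

**Branching case.** This case is known from [1]. For each edge $e$ of $\Gamma$, choose an edge $\delta(e)$ that can follow it. On configurations of edges, put $G(x)_i=x_{i+1}$ if $x_{i+1}$ can follow $x_i$, and $G(x)_i=\delta(x_i)$ otherwise. The trace of $G$ is the set of infinite paths of $\Gamma$. Apply Lemmas 8(c) and 7, with $\lambda$ the labelling.

**Countable case with a bridge.** Polytraces are closed under finite unions. By Lemma 4, it therefore suffices to find, for each chain (2) contained in $\Sigma$, a polytrace that contains the chain and is contained in $\Sigma$.

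If $j$ is flexible or $j=m$, then $w_j^\omega\in\Sigma$. Let $q$ be the least common multiple of the least periods of these points. Then $q$ divides $p$. For these $j$ and for $\theta\in\mathbb Z/q$, the letter $w_j[\theta]:=(w_j^\omega)_\theta$ is well defined. By Lemma 8(a), $\Sigma$ stores the cycle $\mathbb Z/q$, since this cycle is a subgraph of the product of the individual cycles.

The difficulty is that $q$ may be smaller than $p$. We will count modulo $p$ by round trips of signals, in such a way that each cell changes only boundedly often apart from its clock. Thus, apart from the clock, the CA is freezing in the sense of [12].

*States.* A cell holds a clock $\theta\in\mathbb Z/q$, which increases by $1$ at each step. Clocks of different cells need not agree. A cell also has one of two permanent roles.

* A *wire* has one *track* for each flexible index $j$, holding a value in $\{0,\dots,p+1\}$.
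* A *printer* holds a pair $(j,s)$, where $j\in\{1,\dots,m\}$ is its *stage*.
  * If $j$ is rigid, then $1\le s\le p$, and only states with $\theta\equiv s-1\pmod q$ are allowed.
  * If $j$ is flexible, then $1\le s\le p+1$.
  * If $j=m$, then $s=1$.

A printer in a flexible stage $j$ is said to have value $s$ on track $j$. Printers have no other track values.

*Track rule.* On each track, the values of both wires and printers change as follows.

| Value | New value |
|---|---|
| $0$ | $1$ if the left neighbour has value $1$, otherwise $0$ |
| $1$ | $2$ if the right neighbour has value $0$, otherwise $3$ |
| $2$ | $3$ if the right neighbour has value $p+1$, otherwise $2$ |
| $s\in[3,p]$ | $s+1$ |
| $p+1$ | $p+1$ |

*Stage rule.* A printer in a rigid stage increments $s$, and passes from $(j,p)$ to $(j+1,1)$. A printer in a flexible stage follows the track rule, except that it passes from $(j,p+1)$ to $(j+1,1)$ when $\theta=-1$. Stage $m$ lasts forever.

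Every transition into a new stage arrives at $s=1$ and $\theta=0$. So the set of allowed states is preserved, and these rules define a CA $G$.

*Output.* Let $\lambda$ be $(w_j)_{s-1}$ for a printer in a rigid stage $j$, and $w_j[\theta]$ for a printer in any other stage $j$. For a wire, let it be $w_m[\theta]$.

**Claim.** Suppose that at time $t$ a cell has value $1$ on a track, and that the maximal run of cells with value $0$ immediately to its right has length $n$. If $n$ is finite, the cell first reaches value $p+1$ at time $t+(n+1)p-1$. If $n$ is infinite, it never does.

For $n=0$, the cell has value $3$ at time $t+1$, and hence value $p+1$ at time $t+p-1$.

Let $1\le n<\infty$. At time $t+1$ the cell has value $2$. Its right neighbour has value $1$ and is followed by exactly $n-1$ zeros, because no cell ever acquires the value $0$. By induction, the neighbour first reaches $p+1$ at time $t+np$. Our cell then has value $3$ at time $t+np+1$, and value $p+1$ at time $t+(n+1)p-1$.

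If $n=\infty$, every cell of the half-line passes from $1$ to $2$. None of them can be the first to leave $2$. This proves the claim.

Suppose a printer starts a flexible stage $j$ with $s=1$ and $\theta=0$. By the claim, if it reaches $p+1$, it does so with $\theta=-1$ and leaves the stage at the next step. So it prints $w_j^{n+1}$ for some $n\ge0$, or it prints $w_j^\omega$. This holds whatever the rest of the configuration is. A complete rigid stage prints $w_j$, and the last stage prints $w_m^\omega$.

It remains to consider the stage $j$ in progress at time $0$. If it is rigid, it prints a suffix of $w_j$. Otherwise it either prints a shift of $w_j^\omega$, or ends with $\theta=-1$ after printing a suffix of a power of $w_j$.

Thus the output of every printer is a shift of a point in the closure of the chain. Wires output shifts of $w_m^\omega$. Hence $\lambda(\tau_G)\subseteq\Sigma$.

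Conversely, fix exponents $n_j$ in (2). Put a printer $(1,1)$ with $\theta=0$ at the origin, and wires to its right. On track $j$, let the wires hold $n_j-1$ zeros followed by values $p+1$. These zeros remain unchanged until the printer starts stage $j$. By the claim, that stage prints $w_j^{n_j}$. So $\lambda(\tau_G)$ contains the chain.

Finally, order wire contents componentwise and printer pairs lexicographically, with wires and printers incomparable. Apart from its clock, the state of a cell never decreases. So cells move along the edges of a subgraph of the product of the cycle $\mathbb Z/q$ with a finite poset. By Lemma 8(a,b), $\Sigma$ stores this graph. Lemma 7 completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of (d) ⇒ (a) in Theorem 1.** Proposition 9 gives $G$ with $\Pi(G)=\Sigma$. If $\Sigma$ has at least two periodic points, apply Corollary 6.

Otherwise its only periodic point is a fixed point $0^\omega$. Then $X$ has no bridge, so it is finite. In the radius-zero CA of Proposition 9, the state $0^k$ is persistent. Proposition 5(ii) gives $\Sigma\subseteq\tau_F\subseteq\Sigma\cup A0^\omega$, and therefore $\sigma\tau_F=\sigma\Sigma$. All the constructions are effective. ∎

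**Proof of Theorem 2.** For necessity, let $\xi$ describe the action of the CA on uniform configurations, as in [1].

Conversely, suppose $\mathcal O_\xi\subseteq\Sigma$. The strongly connected graph $\Gamma$ is either a single cycle or branching. So Proposition 9 gives $G$ with $\Pi(G)=\Sigma$.

If $\xi$ is not surjective, take a letter outside $\xi(A)$. It occurs in $\mathcal O_\xi$, so it labels an edge of $\Gamma$, and this edge lies on a closed path. Apply Proposition 5(i) to the label of that path.

If $\Sigma=\mathcal O_\xi$, the radius-zero CA $\xi$ has trace $\Sigma$.

In the remaining case, $\xi$ is a permutation and some path has a label $a'b'$ with $b'\ne\xi(a')$. By strong connectivity, extend it to an infinite path whose label $z$ ends with a point of $\mathcal O_\xi$. Let $t$ be the last index with $z_{t+1}\ne\xi(z_t)$. Then Proposition 5(iv) applies with $E=\{\sigma^tz\}\subseteq\Sigma$, and gives $\tau_F=\Sigma$. ∎

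## 6. Proof of Theorem 3

As in [2], we reduce from nilpotency. To respect the promise, we need a simulator that can erase its own memory at any time without any column leaving $\Sigma$.

**Lemma 10.** Let $\Sigma$ be an infinite transitive sofic subshift containing a deterministic cycle $c^\omega$. From a spreading CA $N$ one can compute a CA $M_N$, on an alphabet $B\subseteq A^k$, with the following properties.

1. If $N$ is not nilpotent, then $\Pi(M_N)=\Sigma$.
2. If $N$ is nilpotent, then $\sigma^T\Pi(M_N)$ is the orbit of $c^\omega$ for all large $T$.
3. If $c$ is a single letter $0$, then $0^k$ is a persistent state.

*Proof.* **Steering the output to $c^\omega$.** Take a path of $\Gamma$ labelled $c^\omega$, and cut out the closed path given by its first repeated edge. Call this closed path $C_\Gamma$. It has no repeated edge. Since the letters of $c$ are distinct, its label is a power of a rotation of $c$.

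For each edge $e$, choose a following edge $\delta(e)$, so that $\delta$ runs around $C_\Gamma$ and every $\delta$-orbit enters $C_\Gamma$. Shortest paths give such a choice.

**Steering the memory to $c^\omega$.** The graph $\Gamma$ is branching, so we have the graph $H$ of Lemma 8(c). Choose a nonempty word $w$ such that $wc^\omega$ labels a path of $\Gamma$ from the base vertex of $u$ and $v$. Add to $H$ a path labelled $(w,w)$ from $o$ to a new cycle labelled $(c,c)$.

Labels still determine bi-infinite paths. Indeed, the pieces $(u,v)$ are recognized as before, and the last one determines the exit time. A path with no such piece stays on the new cycle.

Take a Rauzy graph $R$ of large order for this SFT. It is a register, and it contains the graph $R_0$ of the same order. It also contains a cycle $C_R$, disjoint from $R_0$, formed by the windows of $(c,c)^{\mathbb Z}$. Every vertex has a path to $C_R$.

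To *drain* a vertex is to move it along a chosen edge that decreases its distance to $C_R$, or along $C_R$ if it is already there. For a tuple $g$ of vertices, let $\Delta(g)$ be the sum of their distances to $C_R$.

Fix a closed path in $R_0$. A *guard* is a cyclic rotation of its tuple of vertices. All guards have the same value $\Delta_0>0$. Draining all entries of a guard makes $\Delta$ smaller than $\Delta_0$, and draining never increases $\Delta$.

**The automaton.** Let $Q$ and $f$ be the state set and local rule of $N$. The proof of Lemma 8(c) gives a register $R'$, contained in a power $R_0^n$, that stores the complete graph with loops on $Q\times\operatorname{Edges}(\Gamma)$. Call its projection $\rho$.

The states of $M_N$ are triples $(a,g,b)$, where $a\in A$, $g$ is a tuple of vertices of $R$ of the same length as a guard, and $b\in V(R)^n$. Only two kinds of triples are allowed.

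* *Active:* $g$ is a guard, $b\in V(R')$, and $a$ is the label of $e$, where $\rho(b)=(q,e)$. Put $\nu=q$.
* *Retired:* $\Delta(g)<\Delta_0$, and $a$ is a letter of $c$. Put $\nu=\bot$.

If a cell is retired, or is active with $q=\bot$ and $e\in C_\Gamma$, it advances $a$ along $c$ and drains all entries of $g$ and $b$. Its new state is retired.

Any other active cell computes $q'=f(q,\nu^+)$, where $\nu^+$ is the value of $\nu$ at its right neighbour. If $q'\ne\bot$, that neighbour is active and holds an edge $e^+$. Put $e'=e^+$ if $q'\ne\bot$ and $e^+$ can follow $e$, and put $e'=\delta(e)$ otherwise. The cell advances its guard along the closed path, moves $b$ in $R'$ to represent $(q',e')$, and sets $a$ to the label of $e'$.

All entries of $g$ and $b$ follow paths in $R$. The coordinate $a$ spells the label of a path in $\Gamma$, because retirement can be read as continuing around $C_\Gamma$. So $\Pi(M_N)\subseteq\Sigma$. Moreover, the values $\nu$ evolve exactly by $N$.

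If $N$ is not nilpotent, start with all cells active and with a configuration of $N$ whose orbit avoids $\bot$. Place any infinite path of $\Gamma$ in the cells $0,1,2,\dots$. The coordinate $a$ at the origin spells its label. This proves 1.

If $N$ is nilpotent, then $\nu=\bot$ everywhere after a bounded time. After a further bounded time all cells are retired, and after another all their entries lie on $C_R$. This proves 2.

If $c=0$, the all-zero vector is a retired state and is left unchanged. This proves 3. ∎

**Proof of Theorem 3.** Fix $G\in\mathcal C$. From a spreading CA $N$ we compute a CA $F$ on $A^{\mathbb Z}$ such that
$$\tau_F\sim\tau_G\ \text{ if $N$ is nilpotent},\qquad \tau_F\sim\Sigma\ \text{ otherwise}.\tag{3}$$
By (K), this proves the first assertion. For the second, choose $G\in\mathcal C$ such that the property distinguishes $\tau_G$ from $\Sigma$, and note that (3) implies $F\in\mathcal C$.

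The uniform configurations give a deterministic cycle $c^\omega\in\tau_G$. It lies in $\Sigma$, because $\sigma^J\tau_G\subseteq\Sigma$ for large $J$. Note also that $\sigma\Sigma=\Sigma$.

*Case 1: $\tau_G$ has at least two periodic points.* The polytrace of $M_N\times G$ is $\Pi(M_N)\cup\tau_G$. By Lemma 10, it is $\sim\tau_G$ if $N$ is nilpotent, and $\sim\Sigma$ otherwise. Corollary 6 gives (3).

In the remaining cases, $\tau_G$ has a single periodic point $0^\omega$. Then $c=0$ and $G(0^{\mathbb Z})=0^{\mathbb Z}$.

*Case 2: $\tau_G\sim\Sigma'$ with $\Sigma'$ sofic.* The core of $\Sigma'$ has no bridge. By Theorem 1 it is finite, and so equals $\{0^{\mathbb Z}\}$. By (1), $\tau_G\sim\{0^\omega\}$. Applying Proposition 5(ii) to $M_N$ gives (3).

*Case 3: $\Sigma=A^{\mathbb N}$.* The argument in [2] takes for granted that a non-nilpotent trace has a second periodic point. The following construction avoids that assumption. It uses forbidden words as markers, as in [3].

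First, $G$ is not surjective. We use a prime-period argument (compare [13]). Suppose $G$ is surjective, and take a prime $p$ larger than the bound in (HM). A non-uniform configuration of spatial period $p$ cannot have a uniform image, since its $p$ distinct shifts would all have that image. So $G$ preserves the finite nonempty set of such configurations, and has a periodic point in it. This point has two distinct periodic columns, a contradiction.

Hence some word $z$ occurs in no configuration of $G(A^{\mathbb Z})$. By (HM), there are also distinct words $u,u'$ of equal length such that replacing an occurrence of one by the other never changes the image under $G$. Name them so that $u'$ is lexicographically smaller.

Every configuration has the same image as some configuration avoiding $u$. To see this, repeatedly replace $u$ by $u'$ inside $[-n,n]$. The process terminates, because the word on this interval decreases lexicographically. Then take an accumulation point as $n\to\infty$.

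Choose a letter $1\ne0$ of $A$, and a fixed-length injective code $\langle q\rangle$ over $A$ for the states of $N$. For $q\ne\bot$ and $a\in A$, define the *block*
$$w(q,a)=1^{m+1}\,0\,z\,u\,\langle q\rangle\,a\,0,\qquad m=|z\,u\,\langle q\rangle\,a|.$$
Blocks have length $h=2m+3$. By (∗∗), their occurrences never overlap. Let $\pi$ be the CA that replaces every block by $0^h$.

To define $F(x)$, start from $G(\pi x)$. Then write $w(f(q,q'),a')$ at position $i$ whenever the following all hold:

* $x$ has a block $w(q,a)$ at $i$ and a block $w(q',a')$ at $i+h$;
* $f(q,q')\ne\bot$;
* $G(\pi x)$ is $0$ on $[i,i+h)$.

These are the only blocks of $F(x)$. Any other block would be disjoint from them, and would give an occurrence of $z$ in $G(\pi x)$. It follows that $\pi F=G\pi$.

Suppose $N^T$ is constantly $\bot^{\mathbb Z}$, with $T\ge1$. By induction, a block at time $t$ descends from $t+1$ consecutive initial blocks, and holds the state that $N^t$ computes from theirs. So there are no blocks at times $t\ge T$, and $F^t=\pi F^t=G^t\pi$ for these $t$. The map $\pi$ fixes every configuration avoiding $u$, so $G\pi(A^{\mathbb Z})=G(A^{\mathbb Z})$. Therefore $\sigma^T\tau_F=\sigma^T\tau_G$.

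Suppose instead that the $N$-orbit of $(q_j)_{j\in\mathbb Z}$ avoids $\bot$. Let $x$ be the concatenation of the blocks $w(q_j,a_j)$, with arbitrary letters $a_j$. Then $\pi x=0^{\mathbb Z}$, all blocks persist forever, and the letters $a_j$ move one block to the left at each step. So $\tau_F=A^{\mathbb N}$. This proves (3). ∎

## 7. Sharpness

**Transitivity cannot be dropped from Theorem 2, even for SFTs of positive entropy.** Let $\Sigma\subseteq\{0,1\}^{\mathbb N}$ be defined by forbidding $11$, $1001$, $00000$, $00101$ and $10100$. It is the disjoint union of two subshifts. One is $\{(01)^\omega,(10)^\omega\}$, which is $\mathcal O_\xi$ for $\xi$ the negation. The other is the positive-entropy SFT $Y$ that forbids $11$, $101$, $1001$ and $00000$.

Suppose $\tau_F=\Sigma$. The first four letters of a column determine whether it lies in $Y$. So, for some $n$, the finite set $S$ of configurations of spatial period $n$ that have a column in $Y$ is nonempty. For $x$ of period $n$, we have $x\in S$ if and only if $F(x)\in S$.

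Write $\bar x$ for the complement of $x$. If $\bar x\notin S$, all its columns alternate, so $x=F(\bar x)\notin S$. Thus $S$ is closed under complement.

Take $x\in S$ minimal for the pointwise order. Since $11$ is forbidden, $F(\bar x)\le x$, and minimality gives $F(\bar x)=x$. The columns of $\bar x$ that lie in $Y$ therefore begin with $1000$ or $0100$. Hence $F^2(x)=F^3(\bar x)$ is $0$ at these cells, and it agrees with $x$ at all other cells. By minimality, $F^2(x)=x$. But $Y$ has no point fixed by $\sigma^2$, a contradiction.

This $\Sigma$ satisfies condition (d) of Theorem 1. So the delay of one step in that theorem cannot be removed, even for an SFT of positive entropy that contains a full $\mathcal O_\xi$.

**Theorem 3 fails for countable ambient subshifts.** Let $\Sigma$ be a countable sofic subshift containing a deterministic cycle and a periodic point $z$ outside the orbit of that cycle. The property "$z\in\tau_F$" is stable. By Theorem 1, it is not constant on the corresponding class $\mathcal C$.

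Take $p$ as in Section 2. For $F\in\mathcal C$, every column is eventually $p$-periodic. So $F^{pn}(x)$ converges to a fixed point of $F^p$ for every $x$. It follows that $z\in\tau_F$ if and only if the one-dimensional SFT $\{x:F^p(x)=x\}$ contains a configuration whose central column begins with $z_0\cdots z_{p-1}$. This is decidable.

The classification of *exact* traces among non-transitive sofic subshifts is not settled here.
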